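\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.75cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{assum}[thmx]{Assumption}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}
\newcommand{\cS}{\mathcal S}
\newcommand{\cK}{\mathcal K}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cR}{\mathcal R}
\newcommand{\bH}{\mathbf H}
\newcommand{\LL}{\mathbb L}
\newcommand{\sd}{\mathsf d}
\newcommand{\pa}{\partial}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\ls}{\lesssim}
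\newcommand{\gs}{\gtrsim}
\DeclareMathOperator{\dv}{div}
\numberwithin{equation}{section}

\begin{document}
\title{Quantitative stability of the Yamabe problem in dimensions $N\ge25$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In dimensions $N\ge25$, Struwe's decomposition for the Yamabe equation admits no quantitative form valid for all smooth metrics. We prove a H\"older estimate for all real-analytic metrics of positive Yamabe invariant, with any number of bubbles, no condition on the Weyl tensor, and a possibly degenerate weak limit. For one bubble and a zero or non-degenerate weak limit, the exponent is $\frac8{17}$ if $N\le29$, $\frac6{13}$ if $30\le N\le51$, and $\frac49$ if $N\ge52$. It is optimal for every $N\ge26$. For several bubbles our exponent is independent of their number and smaller by at most $\frac1{144}$. In large dimensions this loss is of order $1/N$, and we show that a loss of this order does occur.
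\end{abstract}
\maketitle

\section{Introduction}
\subsection{Motivations}
Let $(M,g)$ be a closed connected Riemannian manifold of dimension $N$ with positive Yamabe invariant, not conformally equivalent to the round sphere. With $p=\frac{N+2}{N-2}$ and $\kappa_N=\frac{N-2}{4(N-1)}$, put
\[
\cL_g=-\Delta_g+\kappa_NR_g,\qquad \|u\|^2=\int_Mu\,\cL_gu,\qquad \Gamma(u)=\|\cL_gu-u_+^p\|_{H^{-1}(M)},
\]
and let $\cS$ be the set of nonnegative solutions of the Yamabe equation $\cL_gu=u^p$. A nonnegative function of bounded norm with small $\Gamma(u)$ is close to an element of $\cS$ plus a sum of bubbles \cite{S}. The problem is to bound the distance in terms of $\Gamma(u)$.

On the sphere this was solved in \cite{CFM,FG,DSW}. On other manifolds, Chen and Kim \cite{CK} found the sharp rate for $3\le N\le5$, and for a single bubble when $N\ge6$. They assume that the weak limit is zero or non-degenerate. In high dimensions they also assume that $g$ is locally conformally flat or that the Weyl tensor does not vanish at the center of the bubble. They leave three cases open: several bubbles, a degenerate weak limit, and zeros of the Weyl tensor.

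We treat the three cases together for $N\ge25$. In this range some hypothesis on $g$ is needed. For certain smooth metrics, Brendle \cite{B08} and Brendle--Marques \cite{BM} constructed exact solutions which converge to a single bubble. These have $\Gamma=0$, but differ from the functions \eqref{V} below, which are $\cL_g$-harmonic away from their centers. We show that real analyticity restores stability.

\subsection{Global compactness result}
Let $\beta=\frac{N-2}2$, $\alpha_N=(N(N-2))^{\beta/2}$, $\gamma_N=(N-2)|\mathbb S^{N-1}|$ and $U_\de(r)=\alpha_N\de^\beta(\de^2+r^2)^{-\beta}$. For $\xi\in M$ let $g_\xi=\Lambda_\xi^{p-1}g$ be the conformal normal metric of \cite{LP}, with $\det g_\xi=1+O(|x|^{3N})$ in its normal coordinates at $\xi$. We take for $\log\Lambda_\xi$ a radial cut-off of the polynomial, without constant or linear term, constructed there. Let $G_g$ be the Green's function of $\cL_g$, and let $\chi$ be a cut-off equal to $1$ on $[0,r_0/2]$ and to $0$ on $[r_0,\infty)$, with $r_0$ small. We use the bubble-like functions of \cite{CK}:
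\begin{equation}\label{V}
\cV_a=\gamma_NG_g(\cdot,\xi)\big[\chi(r)r^{N-2}U_\de(r)+(1-\chi(r))\alpha_N\de^\beta\big],\qquad a=(\de,\xi),\quad r=d_{g_\xi}(\cdot,\xi).
\end{equation}
By Struwe's theorem \cite{S} (see \cite{CK} for this form), a bounded sequence of nonnegative functions with $\Gamma\to0$ has a subsequence which either converges to an element of $\cS$, or satisfies the following condition with fixed $u_0,\nu$ and $\varepsilon_0\to0$.

\begin{assum}\label{A}
The function $u\in H^1(M)$ is nonnegative, $u_0\in\cS$, $\nu\ge1$, and there are parameters $(\de_i,\xi_i)$ with
\[
\Big\|u-u_0-\sum_{i=1}^\nu\cV_{\de_i,\xi_i}\Big\|\le\varepsilon_0,\qquad \de_i\le\varepsilon_0,\qquad \frac{\de_i\de_j}{\de_i^2+\de_j^2+d_g(\xi_i,\xi_j)^2}\le\varepsilon_0\quad(i\ne j).
\]
\end{assum}

\subsection{Main results}
Define $K=K(N)$ and $\theta=\theta(N,\nu)$ by
\[
\renewcommand\arraystretch{1.4}
\begin{array}{c|cccc}
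&25\le N\le29&30\le N\le51&52\le N\le65&N\ge66\\\hline
K&8&6&4&4\\
\theta\text{ for }\nu=1&\frac8{17}&\frac6{13}&\frac49&\frac49\\
\theta\text{ for }\nu\ge2&\frac{15}{32}&\frac{11}{24}&\frac7{16}&\frac49\cdot\frac{N-3}{N-2}
\end{array}
\]
Thus $\theta(N,1)=\frac K{2K+1}$. Every $u_0\in\cS$ has a \L ojasiewicz exponent $\gamma\in(0,1]$, meaning that
\begin{equation}\label{Loj}
\operatorname{dist}(v,\cS)\le C\,\Gamma(v)^\gamma\quad\text{for all $v$ near $u_0$ in }H^1(M);
\end{equation}
see Subsection \ref{s:red}. If $u_0=0$, or if $u_0$ is non-degenerate in the sense that $\cL_g-pu_0^{p-1}$ is injective, then $\gamma=1$.

\begin{thm}\label{main}
Let $N\ge25$, let $(M,g)$ be real-analytic, and fix $u_0\in\cS$ and $\nu\ge1$. There are $\varepsilon_0,C>0$ such that, for every $u$ satisfying Assumption \ref{A}, some $u_0'\in\cS$ and $a_1,\dots,a_\nu$ satisfy
\begin{equation}\label{est}
\Big\|u-u_0'-\sum_{i=1}^\nu\cV_{a_i}\Big\|\le C\,\Gamma(u)^{\theta\min\{1,2\gamma\}}.
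\end{equation}
If $u_0$ is zero or non-degenerate, then $u_0'=u_0$ and the exponent is $\theta$.
\end{thm}

Say that an exponent $\theta'$ \emph{fails} for $(g,u_0,\nu)$ if there are functions $u$ satisfying Assumption \ref{A} with $\varepsilon_0\to0$ such that the infimum of the left side of \eqref{est} over $u_0'$ and the $a_i$, divided by $\Gamma(u)^{\theta'}$, tends to infinity.

\begin{thm}\label{opt}
In each case below, $\mathbb S^N$ carries a real-analytic metric $g$ of positive Yamabe invariant, not conformally flat, with the stated property.
\begin{enumerate}
\item If $N\ge26$ and $\theta'>\frac K{2K+1}$, then $\theta'$ fails for $u_0=0$ and every $\nu\ge1$. If $N\ge30$, it fails for every $u_0\in\cS$.
\item If $N\ge58$ and $\theta'>\frac49\cdot\frac{3N}{3N+2}$, then $\theta'$ fails for every $u_0\in\cS$ and every $\nu\ge2$.
\end{enumerate}
\end{thm}

Let $S$ be the sharp Sobolev constant, so that $\int_{\R^N}|\nabla U_1|^2=S^N$.

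\begin{cor}\label{cor}
Let $N\ge25$, let $(M,g)$ be real-analytic, and let $\nu_0\ge1$. There are $C,\vartheta>0$ such that every $u\ge0$ with $\|u\|^2\le(\nu_0+\frac12)S^N$ satisfies
\[
\inf\Big\{\Big\|u-u_0-\sum_{i=1}^\nu\cV_{a_i}\Big\|:\ u_0\in\cS,\ 0\le\nu\le\nu_0,\ a_i\in(0,\infty)\times M\Big\}\le C\,\Gamma(u)^\vartheta.
\]
If all positive solutions are non-degenerate, one can take $\vartheta=\theta(N,\nu_0)$.
\end{cor}

\begin{rmk}
Our exponents describe the worst analytic metric; under the hypotheses of \cite{CK} the rates are better. For $\nu\ge2$ we do not determine the exact exponent. The two theorems locate it within $\frac1{144}$ for $N\ge26$, and show that it lies below $\frac49$ by an amount of exact order $1/N$ for $N\ge58$. We claim no optimality for $N=25$, for $u_0>0$ with $N\le29$, or in the dependence on $\gamma$. The proof uses the positive mass theorem in all dimensions \cite{SY,BW}, only at points where the Weyl tensor vanishes to high order.
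\end{rmk}

\subsection{Related results}
The number $K$ comes from the Pohozaev quadratic form of Khuri, Marques and Schoen \cite{KMS}. The thresholds $30$ and $52$ were noticed by Marques \cite{Ma} in connection with the vanishing order of the Weyl tensor at blow-up points, and Gong, Li and Matos \cite{GLM} proved that these orders are sharp. Our examples start from the tensors of \cite{B08,BM}. A top-degree term invariant along an axis, and a pair of orthogonal Weyl tensors, also appear in \cite{GLM}. \L ojasiewicz inequalities were used for the Yamabe functional in \cite{B05,ENS}, and near bubbling configurations on domains in \cite{JXZ}.

\subsection{Novelty of the proof}
In \cite{DSW,CK} the equation is tested with dilations of the bubbles. For $N\ge25$ this leaves an error $\de^{2K}$. We also translate the bubbles, along a direction in which all terms of the reduced energy grow at the same logarithmic rate. Moving a bubble of scale $\de$ at unit speed costs a factor $1/\de$, which explains the exponent $\frac K{2K+1}$. The direction is found by a curve selection argument modelled on Kurdyka's \cite{Ku}; path selection is also used for degenerating Ricci-flat trees in \cite{O}.

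To move one cluster of bubbles while fixing the others, we split an almost solution into pieces, each solving the equation up to its own interactions. This rests on a pointwise bound of the type in \cite{DHR}, for which we give a short proof.

\subsection{Structure of the paper}
Sections \ref{s2} and \ref{s3} treat one bubble and several bubbles; they apply to all smooth metrics. Theorem \ref{main}, Theorem \ref{opt} and Corollary \ref{cor} are proved in Sections \ref{s4}, \ref{s5} and \ref{s6}. Appendix \ref{app} contains the algebraic computations.

\subsection{Conventions}
From now on $N\ge25$ and $d=\lfloor\beta\rfloor$. The symbols $\ls$ and $\simeq$ hide constants independent of $u$ and of the bubble parameters. We set
\[
E(u)=\tfrac12\|u\|^2-\tfrac1{p+1}\int_Mu_+^{p+1},\qquad E'(u)=\cL_gu-u_+^p.
\]
The norm of $L^{2N/(N+2)}$, which controls that of $H^{-1}$, is $\|\cdot\|_*$. On $\R^N$ let $U=U_1$ and $\LL=-\Delta-pU^{p-1}$. The kernel of $\LL$ in $\dot H^1$ is spanned by $Z^0=\pa_\de U_\de|_{\de=1}$ and $Z^l=-\pa_lU$. Let $\cK^l$ be $Z^l$ times a fixed radial bump function, normalized so that $\int\cK^lZ^k=\de_{lk}$.

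\section{A single bubble}\label{s2}
\subsection{Setting of the problem}
Let $\sd^2$ be a smooth symmetric function on $M\times M$, equal to $d_g^2$ near the diagonal and positive off it. For $a=(\de,\xi)$ put
\[
\rho_a=(\de^2+\sd(\cdot,\xi)^2)^{1/2},\qquad B_a=\de^\beta\rho_a^{2-N}.
\]
We write $F_a=O'(\omega_a)$ if $F_a$, $\de\pa_\de F_a$, $\rho_a\nabla_xF_a$ and $(\nabla_x+\nabla_\xi)F_a$ are all $O(\omega_a)$. The last expression is the derivative along any fixed smooth vector field acting on both $x$ and $\xi$.

In normal coordinates write $g_\xi=\exp h$, and let $H_k(\xi)$ be the Taylor term of $h$ of degree $k$. For $2\le k\le N-2$ it lies in the space $\mathcal H_k$ of symmetric matrices $H(x)$, homogeneous polynomials of degree $k$, with $\operatorname{tr}H=0$ and $H(x)x=0$. Its coefficients are universal polynomials in the curvature of $g$ and its derivatives at $\xi$. Put
\[
\bH_a=(\de^kH_k(\xi))_{2\le k\le N-2},\qquad \eta=|\bH_a|\ls\de^2,\qquad \cR_a=\de^2\eta+\de^{d+1}.
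\]
We give $H_k$ the weight $k$. By \cite[Lemma 6.4]{LP}, $\gamma_NG_{g_\xi}(x,\xi)=r^{2-N}(1+\psi)$, where
\begin{equation}\label{psi}
\psi=\sum_{k=4}^{N-2}\psi_k(x)+\big(\ell(\xi)\log r+A_g(\xi)\big)r^{N-2}+O(r^{N-3/2}).
\end{equation}
Here $\psi_k$ is a homogeneous polynomial of degree $k$. It is a universal polynomial of weight $k$ in the $H_j$, and $\ell$ is one of weight $N-2$. Continuing the parametrix to a high order and using elliptic regularity, one sees that $A_g$ is smooth, and that the remainder may be differentiated, losing one power of $r$ for each derivative in $x$ and none for those in $\xi$.

For $H\in\bigoplus_{k\le8}\mathcal H_k$ write $\pa\pa H=\pa_i\pa_jH_{ij}$ and
\begin{equation}\label{F}
\cF(H)=\frac{\kappa_N}8\int_{\R^N}\big(|\pa H|^2-2|\dv H|^2\big)U^2+\frac{\kappa_N^2}2\int_{\R^N}U\pa\pa H\ \LL^{-1}(U\pa\pa H).
\end{equation}
This makes sense because $H_{ij}\pa_i\pa_j(UZ^l)=0$, so that $U\pa\pa H$ is orthogonal to all $Z^l$. Finally, put $\cK_a^l=\Lambda_\xi^p\,\de^{-\beta-2}\cK^l(x/\de)$.

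\subsection{Corrected bubbles}
\begin{prop}\label{one}
For small $\de$ there is a $C^1$ family of positive functions $V_a$, equivariant under isometries, with the following properties.
\begin{enumerate}
\item[(a)] $V_a/B_a\simeq1$, this quotient is Lipschitz in $(\de,\xi,x)$, and $\|V_a-\cV_a\|\ls\eta$.
\item[(b)] $|E'(V_a)|\ls(\eta^2+\rho_a^{d+1})B_a^p$ and $E'(V_a)=O'\big((\de^2\eta+\rho_a^{d+1})B_a^p\big)$. The $\|\cdot\|_*$-norm of these bounds is $O(\cR_a)$.
\item[(c)] With a constant $c_N$ and a smooth function $\mathfrak m$,
\[
Q(a):=\tfrac1NS^N-E(V_a)=P(\bH_a)+\big(c_N\ell(\xi)\log\de+\mathfrak m(\xi)\big)\de^{N-2}+O(\de^{N-3/2}).
\]
The remainder keeps its order under $\de\pa_\de$ and $\nabla_\xi$. The polynomial $P$ has no constant or linear term, and its quadratic part equals $\cF$ on $\bigoplus_{k\le8}\mathcal H_k$.
\end{enumerate}
\end{prop}

\begin{proof}
By conformal covariance we work with $g_\xi$ and divide all functions by $\Lambda_\xi$.

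\textbf{Step 1.} For $r\le r_0/2$ we have $\cV_a=\gamma_NG_{g_\xi}F=(1+\psi)U_\de$ with the radial function $F=r^{N-2}U_\de$. Since $\cL_{g_\xi}G_{g_\xi}=0$ off the pole,
\begin{equation}\label{err}
E'(\cV_a)=U_\de^p\Big[1+\psi-(1+\psi)^p-\frac2N(\de^2+r^2)\frac{\pa_r\psi}r+O(r^{2N})\Big].
\end{equation}
For $r\ge r_0/2$ the bracket in \eqref{V} is $\alpha_N\de^\beta+O(\de^{\beta+2})$, so $E'(\cV_a)=O'(\de^{\beta+2})$.

Pass to the variable $y=x/\de$, and let $\Sigma^\mu$ be the space of smooth functions on $\R^N$ whose derivatives of order $j$ are $O(\langle y\rangle^{\mu-j})$. We add to $U(1+\psi(\de y))$ terms $\de^kW_k$, $4\le k\le d$, where $W_k$ is a polynomial of weight $k$ in the $H_j$ with coefficients in $\Sigma^{k-N}$. Suppose that $W_j$ is chosen for $j<k$, and let $R_k$ be the coefficient of $\de^k$ in the resulting error. Then $R_k\in\Sigma^{k-2-N}$. This follows from \eqref{err}, from $W_j/U\in\Sigma^{j-2}$, and from the fact that the coefficient of $\de^j$ in the rescaled operator $\cL_{g_\xi}$ maps $\Sigma^\mu$ to $\Sigma^{\mu+j-2}$. As $R_k\in L^{2N/(N+2)}$, there are unique $W_k\in\dot H^1$ and numbers $b_{kl}$ with
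\[
\LL W_k+R_k=\sum_lb_{kl}\cK^l,\qquad\int W_k\cK^l=0.
\]
Since $2<N+2-k<N$, iterating the Newtonian potential gives $W_k\in\Sigma^{k-N}$. Set
\[
V_a=\cV_a+\chi(r)\sum_{k=4}^d\de^{k-\beta}W_k(x/\de).
\]
The construction is $O(N)$-equivariant, and (a) follows from these formulas. Taylor's formula gives $E'(V_a)=\sum_lb_l\cK_a^l+O'(\rho_a^{d+1}B_a^p)$, where $b_l=\sum_k\de^kb_{kl}$ is a polynomial in $\bH_a$ without constant term.

\textbf{Step 2.} Let $U+v$ be the formal expansion in $\de$ of the rescaled $V_a$. Its coefficient of order $k$ lies in $\Sigma^{k+2-N}$. Up to the orders considered, $\Delta_{g_\xi}U=\Delta U$, and the scalar curvature is
\begin{equation}\label{R}
R=\pa\pa h-\pa_i(h_{ij}\pa_lh_{jl})+\tfrac12|\dv h|^2-\tfrac14|\pa h|^2+\text{terms at least cubic in }h;
\end{equation}
see \cite{B07}. Hence the part $v_k^1$ of the coefficient of order $k\le d$ which is linear in $h$ satisfies $\LL v_k^1+\kappa_NU\pa\pa H_k=\sum_lb^1_{kl}\cK^l$. Testing with $Z^l$ gives $b_{kl}^1=0$. So $b_l$ has no linear term. Thus $|b_l|\ls\eta^2$, and its derivatives under $\de\pa_\de$ and $\nabla_\xi$ are $O(\de^2\eta)$. This proves (b).

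\textbf{Step 3.} With $W=V_a-\cV_a$ we have
\[
E(V_a)=\int\Big[\tfrac12\gamma_N^2G_{g_\xi}^2|\nabla F|^2+W\cL_{g_\xi}\cV_a+\tfrac12W\cL_{g_\xi}W-\tfrac1{p+1}V_a^{p+1}\Big],
\]
where $F$ is now the whole bracket in \eqref{V}. The region $r\ge r_0/2$ contributes $O(\de^N)$. Inside, $r^{2-N}F'=(N-2)\de^2U_\de/(r(\de^2+r^2))$. By \eqref{psi} and \eqref{err}, the integrand in the variable $y$ is
\[
\sum_{j\le N-2}\de^je_j+\ell(\xi)\de^{N-2}(\log\de)e_*+O\big(\de^{N-3/2}\langle y\rangle^{-N-3/2}\big).
\]
At infinity $e_j=O(|y|^{j-2N})$, up to a logarithm if $j=N-2$, and $e_*=O(|y|^{-N-2})$. Integration gives the expansion in (c), where $P$ collects the terms with $0<j<N-2$. The same bounds hold after applying $\de\pa_\de$ or $\nabla_\xi$.

These terms can also be read off from the usual energy density, whose coefficient of order $j<N-2$ is $O(\langle y\rangle^{j+2-2N})$ and so integrable. Modulo terms cubic in $h$, this gives
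\[
-P=\frac{\kappa_N}2\int RU^2+\kappa_N\int RUv+\frac12\int v\LL v.
\]
The first two terms of \eqref{R} integrate to zero against $U^2$, and $\LL v^1_k=-\kappa_NU\pa\pa H_k$ for $k\le d$. So the linear part of $P$ vanishes and its quadratic part is \eqref{F}.
\end{proof}

\subsection{The energy defect}
We use the following result of Brendle \cite[Section 3]{B07}; see also \cite{BC} for the version with boundary.

\begin{thmx}\label{Br}
For small $\varrho$ and $2\de\le\varrho$ there is a function
\[
\varphi_a=\Lambda_\xi\big[\chi_\varrho(U_\de+w)+(1-\chi_\varrho)\alpha_N\gamma_N\de^\beta G_{g_\xi}(\cdot,\xi)\big],\qquad |w|+\rho_a|\nabla w|\ls\sum_{k\le d}|H_k|\rho_a^kB_a,
\]
where $\chi_\varrho$ cuts off between the radii $\varrho$ and $2\varrho$, such that
\[
\|\varphi_a\|^2-S^2\|\varphi_a\|_{L^{p+1}}^2\le-c\,\omega-\de^{N-2}\Big[\mathcal I(\xi,\varrho)-C\sum_{k\le d}|H_k|\varrho^{k+2-N}-C\varrho^{2d+4-N}\Big]+C\frac{\de^N}{\varrho^N}.
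\]
Here $c,C>0$ depend only on $(M,g)$, and $\omega=\sum_{k\le d}|H_k|^2\de^{N-2}\int_{|x|<\varrho}(\de+|x|)^{2k+2-2N}dx$. The flux integral $\mathcal I(\xi,\varrho)$ is continuous in $\xi$. If $H_k(\xi)=0$ for all $k\le d$, then as $\varrho\to0$ it converges to a positive multiple of the mass of $G_g(\cdot,\xi)^{p-1}g$.
\end{thmx}

\begin{prop}\label{low}
For small $\de$ we have $Q\gs\eta^2+\de^{N-2}$. In particular $\cR_a=o(\sqrt{Q(a)})$.
\end{prop}

\begin{proof}
It suffices to consider $\xi$ near a given point $\xi_*$. Let $J(v)=\|v\|^2/\|v\|_{L^{p+1}}^2$ and $\Omega=\omega+\de^{N-2}$, so that $\Omega\gs\eta^2$. If $H_k(\xi_*)\ne0$ for some $k\le d$, then $\de^{N-2}=o(\omega)$. Otherwise the positive mass theorem \cite{SY,BW} lets us fix $\varrho$ so that the bracket in Theorem \ref{Br} is positive near $\xi_*$. In both cases $J(\varphi_a)\le S^2-c\,\Omega$.

Since $|\psi|+r|\nabla\psi|\ls\sum_{k\le d}|H_k|r^k+r^{d+1}$, we have $\|\varphi_a-V_a\|^2\ls\Omega$. Also $\|J'(V_a)\|\ls\cR_a=o(\sqrt\Omega)$. Up to a positive factor, $J''(V_a)[v,v]$ equals
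\[
\|v\|^2-p\int V_a^{p-1}v^2+(p-1)S^{-N}\Big(\int V_a^pv\Big)^2+o(\|v\|^2).
\]
This is at least $-o(\|v\|^2)$, as one sees by rescaling, taking weak limits and using that $U$ minimizes the Sobolev quotient. Taylor's formula gives $J(V_a)\le J(\varphi_a)+o(\Omega)$. Finally, $E(V_a)\le\max_{t>0}E(tV_a)=\frac1NJ(V_a)^{N/2}$.
\end{proof}

\begin{cor}\label{dQ}
For small $\de$,
\[
|\de\pa_\de Q|\ls Q,\qquad\de|\nabla_\xi Q|\ls Q+\de^{d+1},\qquad \de\pa_\de Q\ge cQ-C\big(|H_K(\xi)|+\de\big)^2\de^{2K}.
\]
\end{cor}

\begin{proof}
Both $P(\bH_a)$ and $\de\pa_\de P(\bH_a)$ are $O(\eta^2)=O(Q)$. So the logarithmic term in Proposition \ref{one}(c) is $O(Q)$ as well, and the first estimate follows. The second follows from $\nabla_\xi Q=-\int E'(V_a)\nabla_\xi V_a$ and Proposition \ref{one}(a),(b).

For the third, split $\bH_a=(\bH',\bH'')$ into the degrees $k<K$ and $k\ge K$. Lemma \ref{pos} gives $\de\pa_\de P(\bH_a)\ge c|\bH'|^2-C|\bH''|^2$. Moreover $|\bH''|\ls(|H_K|+\de)\de^K$ and $\de^{N-2}|\log\de|\ls\de^{2K+2}$, so that $Q\ls\eta^2+\de^{2K+2}$.
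\end{proof}

\section{Weakly interacting bubbles}\label{s3}
\subsection{Setting of the problem}
We consider sequences satisfying Assumption \ref{A} with $\varepsilon_0\to0$. We omit the index of the sequence and pass freely to subsequences. Order the bubbles so that $\de_1\ge\dots\ge\de_\nu$, and write $B_i,V_i,Q_i,\dots$ for the objects attached to $a_i$. Put
\[
D_{ij}^2=\de_i^2+\de_j^2+\sd(\xi_i,\xi_j)^2,\qquad q_{ij}=(\de_i\de_j/D_{ij}^2)^\beta.
\]
If $u_0>0$, we add the index $0$, with $B_0=\de_0=D_{0j}=1$ and $Q_0=0$. If $u_0=0$, there is no such index, and quantities carrying it are zero. Set
\[
q_j=\sum_{i\ne j}q_{ij},\qquad f_j=Q_j+\sum_{i<j}q_{ij},\qquad f=\sum_{j\ge1}f_j.
\]
For a set $\cC$ of indices, $B_\cC=\sum_{i\in\cC}B_i$, and likewise for other families. Let $B=\sum_iB_i$, $B_i'=B-B_i$ and $\cG=\cL_g^{-1}$. We use the classical estimates (see \cite{Ba} and \cite[Appendix A]{CK})
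\begin{equation}\label{cl}
G_g\simeq d_g^{2-N},\quad\cG B_i^p\simeq B_i,\quad|\nabla\cG(B_i^p\phi)|\ls\|\phi\|_{L^\infty}\frac{B_i}{\de_i},\quad\int B_i^pB_j\simeq q_{ij}\quad(i\ne j).
\end{equation}
Call a sequence $\phi$ \emph{negligible for $i$} if $|\phi|\ls1$ and $\int B_i^{p+1}|\phi|\to0$. Examples are the positive powers of $\min\{1,B_i'/B_i\}$.

\begin{lemma}\label{neg}
If $\phi$ is negligible for $i$, then $\cG(B_i^p|\phi|)=o(B_i)$ uniformly on $M$, and $\int B_i^pB_j|\phi|=o(q_{ij})$ for $j\ne i$.
\end{lemma}

\begin{proof}
The second claim follows from the first, because $B_j\simeq\cG B_j^p$ and $\cG$ is symmetric. The first is clear for $i=0$. For $i\ge1$, let $d\mu=B_i^{p+1}dv_g$ and $k(x,y)=\de_id_g(x,y)/(\rho_i(x)\rho_i(y))$. Then
\[
\cG(B_i^p|\phi|)(x)/B_i(x)\simeq\int k(x,y)^{2-N}|\phi(y)|\,d\mu(y).
\]
Suppose $k(x,y)<t$. If $d_g(x,y)\le c\rho_i(x)$ with $c$ small, then $\rho_i(y)\simeq\rho_i(x)$ and $d_g(x,y)\ls t\rho_i(x)^2/\de_i$. Otherwise $\rho_i(y)\gs\de_i/t$. Both sets of points $y$ have $\mu$-measure $O(t^N)$. So the integral is at most $Ct^2+t^{2-N}\int|\phi|\,d\mu$ for every $t>0$.
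\end{proof}

\subsection{Reduction and splitting}\label{s:red}
Let $(\cK_0^l)$ be an $L^2$-orthonormal basis of $\ker(\cL_g-pu_0^{p-1})$, possibly empty.

\begin{lemma}\label{inv}
Let $\sigma=u_0+\sum_{i\ge1}V_i$, where $\nu=0$ is allowed. The map
\[
\Xi(v,c)=\Big(E'(v)-\sum_{i,l}c_{il}\cK_i^l,\ \Big(\int v\cK_i^l\Big)_{i,l}\Big)
\]
is uniformly bi-Lipschitz on a ball of fixed radius about $(\sigma,0)$. Its image contains a ball of fixed radius about $\Xi(\sigma,0)$.
\end{lemma}

\begin{proof}
The differential $D\Xi$ is uniformly continuous and Fredholm of index zero. So it suffices to exclude a sequence with $\|v\|+|c|=1$ and $D\Xi(\sigma,0)(v,c)\to0$. After rescaling at $a_i$, all $\cK_j^l$ with $j\ne i$ tend weakly to zero. The weak limit $\hat v$ of $v$ therefore satisfies $\LL\hat v=\sum_l(\lim c_{il})\cK^l$ and $\int\hat v\cK^l=0$. Testing with $Z^l$ gives $\lim c_{il}=0$, and then $\hat v=0$. The same argument without rescaling applies to $i=0$. It follows that $\int\sigma^{p-1}v^2\ls\sum_i\int B_i^{p-1}v^2\to0$, and testing with $v$ gives $\|v\|\to0$, a contradiction.
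\end{proof}

We treat the kernel at $u_0>0$ as in \cite{B05}. The analytic implicit function theorem in $C^{2,\alpha}$ gives functions $V_z$ and numbers $b_l(z)$, analytic in a small parameter $z$, with
\[
V_z|_{z=0}=u_0,\qquad E'(V_z)=\sum_lb_l(z)\cK_0^l,\qquad\int(V_z-u_0)\cK_0^l=z_l.
\]
If $v$ is near $u_0$ and $z_l=\int(v-u_0)\cK_0^l$, then Lemma \ref{inv} with $\nu=0$ gives
\begin{equation}\label{z}
\|v-V_z\|+|b(z)|\ls\Gamma(v).
\end{equation}
The \L ojasiewicz inequality $\operatorname{dist}(z,b^{-1}(0))\ls|b(z)|^\gamma$ now proves \eqref{Loj}.

Return to the sequence $u$, and write $\Gamma=\Gamma(u)$, which tends to zero. Lemma \ref{inv} yields $\tilde u$ and $c$ with
\begin{equation}\label{tu}
E'(\tilde u)=\sum_{i,l}c_{il}\cK_i^l,\qquad\|\tilde u-u\|+|c|\ls\Gamma.
\end{equation}

\begin{prop}\label{split}
After moving each $a_i$ by $o(\de_i)$, and with $V_0=V_z$ for a suitable $z\to0$, we can write $\tilde u=\sum_iv_i$ with $v_i=V_i+w_i\in H^2(M)$, where
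\begin{equation}\label{w}
|w_i|=o(B_i),\quad|\nabla w_i|\ls\frac{B_i}{\de_i},\quad\|w_i\|\ls\Gamma+o\big(\sqrt{Q_i+q_i}\big),\quad|b(z)|\ls\Gamma+q_0.
\end{equation}
In particular $\tilde u>0$. Moreover, for every set $\cC$ of indices,
\begin{equation}\label{vC}
|E'(v_\cC)|\ls B_\cC^p\big(\Gamma+\min\{1,B_{\cC^c}/B_\cC\}\big).
\end{equation}
\end{prop}

\begin{proof}
\textbf{Step 1.} We show that $|\tilde u|\ls B$. We have $\tilde u=\cG(\tilde u_+^p+\sum c_{il}\cK_i^l)$. By real interpolation, $\cG$ maps the Lorentz space $L^{(p+1)/p,s}$ to $L^{p+1,s}$ for every $s>0$. Thus a bound for $\tilde u$ in $L^{p+1,s}$ implies one in $L^{p+1,s/p}$, and $\tilde u$ is bounded in $L^{p+1,s}$ for every $s>0$. So is $\sigma=u_0+\sum_{i\ge1}V_i$. As $\tilde u-\sigma\to0$ in $L^{p+1}$, the same holds in all these spaces by interpolation.

Therefore $\Upsilon=|\tilde u-\sigma|^{p-1}\to0$ in $L^{N/2,1}$, and so $\cG\Upsilon\to0$ uniformly. The inequality
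\[
G_g(x,y)G_g(y,y')\ls G_g(x,y')\big(G_g(x,y)+G_g(y,y')\big)
\]
and $B\simeq\cG B^p$ give $\cG(\Upsilon B)=o(B)$. The number $t=\sup|\tilde u|/B$ is finite by elliptic regularity. From $\tilde u_+^p\ls B^p+\Upsilon|\tilde u|$ we get $t\le C+o(1)t$.

\textbf{Step 2.} Define
\[
v_i=\cG\Big(\frac{B_i^p}{\sum_jB_j^p}\,\tilde u_+^p+\sum_lc_{il}\cK_i^l\Big).
\]
Take $V_0=u_0$ for the moment. Then $\cL_g(v_i-V_i)=B_i^p\phi_i$, where $\phi_i$ is bounded by Step 1 and $\int B_i^{p+1}|\phi_i|\ls\|\tilde u-\sigma\|+q_i+o(1)\to0$. Lemma \ref{neg} and \eqref{cl} give the two pointwise bounds in \eqref{w}, and $\|w_i\|\to0$. These facts persist under the small changes of parameters made below.

Estimate \eqref{vC} is clear where $B_{\cC^c}\ge B_\cC$. Elsewhere it follows from $\tilde u=v_\cC+O(B_{\cC^c})$ and $\sum_{i\in\cC}B_i^p/\sum_jB_j^p=1+O(B_{\cC^c}/B_\cC)$. By \eqref{cl},
\begin{equation}\label{qn}
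\big\|B_i^p\min\{1,B_i'/B_i\}\big\|_*\ls q_i^{\frac{N+2}{2N}}=o(\sqrt{q_i}).
\end{equation}

\textbf{Step 3.} Let $i\ge1$. In the variables $(\de/\de_i,(\xi-\xi_i)/\de_i)$, the map $a\mapsto(\int(v_i-V_a)\cK_a^l)_l$ converges locally uniformly to a map with a non-degenerate zero at $(1,0)$. By degree theory we can move $a_i$ by $o(\de_i)$ so that $\int w_i\cK_{a_i}^l=0$. Lemma \ref{inv} for this bubble alone gives $\|w_i\|\ls\|E'(v_i)\|_*+\cR_i$. For $i=0$, choose $z$ so that $\int w_0\cK_0^l=0$ and use \eqref{z}. The bound on $\|w_i\|$ now follows from \eqref{vC}, \eqref{qn} and Proposition \ref{low}.

Finally, $E''(V_z)\pa_{z_l}V_z$ is a combination of the $\cK_0^k$, hence orthogonal to $w_0$. So $b_l(z)=\int E'(v_0)\pa_{z_l}V_z+O(\|w_0\|^2)=O(\Gamma+q_0)$.
\end{proof}

\subsection{Moving the bubbles}
Fix a chart at each limit point of the $\xi_i$. A velocity $(\dot a_i)_{i\in\cC\setminus\{0\}}$ is \emph{admissible} if
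\[
|\dot\de_i|\ls\de_i,\qquad|\dot\xi_i|=o(1),\qquad|\dot\xi_i-\dot\xi_j|\ls D_{ij}\ \text{ whenever }\lim\xi_i=\lim\xi_j.
\]
A dot denotes the derivative in this direction, with $V_0$ fixed. There is a smooth vector field $X$ on $M$ with
\[
|X|\ls\max_i|\dot\xi_i|,\qquad|\nabla X|\ls1,\qquad|X-\dot\xi_i|\ls\rho_i\ \text{ near }\xi_i.
\]
Indeed, in each chart take $\min_j\{\dot\xi_j+C(\de_j+|x-\xi_j|)\}$ componentwise, truncate at $\pm\max|\dot\xi_j|$, mollify and cut off. Put $\cD F=\dot F+X\cdot\nabla F$. Then $F_{a_i}=O'(\omega)$ implies $\cD F_{a_i}=O(\omega)$, and
\begin{equation}\label{tr}
\Big(\int F\Big)^{\displaystyle\cdot}=\int(\cD F+F\dv X).
\end{equation}
For $i<j$ let $I_{ij}=I_{ji}=\int V_iV_j^p\simeq q_{ij}$, and let $\cJ=\sum_{i\in\cC}E(V_i)-E(V_\cC)$.

\begin{lemma}\label{int}
With sums over pairs $i<j$ in $\cC$, we have $\cJ=(1+o(1))\sum I_{ij}$, and for admissible velocities
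\[
\dot\cJ=\sum I_{ij}\,\dot q_{ij}/q_{ij}+o\Big(\sum q_{ij}\Big).
\]
If only $\de_j$ moves, the error is $o(q_j)$.
\end{lemma}

\begin{proof}
Put $\Phi(t)=\frac1{p+1}[(\sum t_i)^{p+1}-\sum t_i^{p+1}]-\sum_{i\ne j}t_i^pt_j$. Then
\[
\cJ=\sum_{i<j}\Big(I_{ij}-\int V_jE'(V_i)\Big)+\int\Phi\big((V_i)_{i\in\cC}\big).
\]
Let $\epsilon_i=\min\{1,\sum_{k\ne i}t_k/t_i\}^{p-1}$. Distinguishing which $t_i$ is largest, and using $p<2$, one finds
\[
|t_j\pa_j\Phi|\ls\sum_{i\ne j}(t_i^pt_j\epsilon_i+t_j^pt_i\epsilon_j),\qquad|\Phi|\le\sum_j|t_j\pa_j\Phi|.
\]
So $\int|V_j\pa_j\Phi|=o(q_j)$ by Lemma \ref{neg}. Also $\cD V_i=O(B_i)$, and both $E'(V_i)$ and $\cD E'(V_i)$ are $B_i^p$ times a function negligible for $i$. By \eqref{tr} and Lemma \ref{neg}, all terms except the $I_{ij}$ contribute errors of the stated size. If only $\de_j$ moves, we take $X=0$, and only terms involving $j$ appear.

It remains to compute $\dot I_{ij}=\int(V_i\mu+V_j^p\cD V_i)$ for $i<j$, where $\mu=\cD V_j^p+V_j^p\dv X=O(B_j^p)$. Here $\de_j=o(D_{ij})$. By Lemma \ref{neg}, the complement of the ball of radius $\sqrt{\de_jD_{ij}}$ about $\xi_j$ contributes $o(q_{ij})$ to $I_{ij}$ and to $\dot I_{ij}$. On that ball $|X-\dot\xi_j|=o(D_{ij})$, and Proposition \ref{one}(a) gives
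\[
V_i=(1+o(1))V_i(\xi_j),\qquad\cD\log V_i=\cD\log B_i+o(1)=\beta\big(\log(\de_i/D_{ij}^2)\big)^{\displaystyle\cdot}+o(1).
\]
By the same proposition and scaling, $\int\mu=(\int V_j^p)^{\displaystyle\cdot}=(\beta\dot\de_j/\de_j+o(1))\int V_j^p$. Hence $\dot I_{ij}=I_{ij}\dot q_{ij}/q_{ij}+o(q_{ij})$.
\end{proof}

The first test uses dilations, in the order of the scales as in \cite{Ba,DSW}. Its errors involve only the bubble being dilated.

\begin{prop}\label{dil}
For $j\ge1$ and $A_j=|H_K(\xi_j)|+\de_j$,
\[
f_j\ls\Gamma+\min\{Q_j,A_j^2\de_j^{2K}\}+\sum_{i>j}q_{ij}.
\]
\end{prop}

\begin{proof}
Let $\sigma=\sum_iV_i$, $w=\sum_iw_i$ and $Y=\de_j\pa_{\de_j}V_j$. Then $|Y|\ls B_j$ and $|\cL_gY|\ls B_j^p$. We have $\int E'(\tilde u)Y=O(\Gamma)$ and
\[
\int\big(E'(\tilde u)-E'(\sigma)\big)Y=\int w\,\cL_gY-\int\big((\sigma+w)^p-\sigma^p\big)Y.
\]
Since $|w_i|=o(B_i)$, replacing $w$ by $w_j$ and then $\sigma$ by $V_j$ changes the right side by $o(1)\int B^{p-1}B_j'B_j=o(q_j)$. What remains is
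\[
\int w_j\,\de_j\pa_{\de_j}E'(V_j)+O(\|w_j\|^2)=O(\cR_j^2+\|w_j\|^2)=O(\Gamma)+o(Q_j+q_j).
\]
Lemma \ref{int} therefore gives
\[
\de_j\pa_\de Q(a_j)+\sum_{i\ne j}I_{ij}\,\de_j\pa_{\de_j}\log q_{ij}=O(\Gamma)+o(Q_j+q_j).
\]
The factor $\de_j\pa_{\de_j}\log q_{ij}$ is bounded, and equals $\beta+o(1)$ if $i<j$. Now apply Corollary \ref{dQ}.
\end{proof}

The second test moves a whole cluster.

\begin{prop}\label{clu}
For an admissible velocity on $\cC$, put $\mathsf s=1+\max|\dot\xi_i|/\min_{i\in\cC}\de_i$. Then
\[
\Big|\sum_{i\in\cC}\dot Q_i+\sum_{i<j\text{ in }\cC}I_{ij}\frac{\dot q_{ij}}{q_{ij}}\Big|\ls\mathsf s\Big(\Gamma+\sum_{i\in\cC,\,j\notin\cC}q_{ij}\Big)+o(f).
\]
\end{prop}

\begin{proof}
Let $\sigma=V_\cC$, and transport $w=w_\cC$ by the flow of $X$, so that $\cD w=0$. The derivative of $E(\sigma+w)$ is $\int E'(v_\cC)(\dot\sigma-X\cdot\nabla w)$. By \eqref{w}, $|\dot\sigma-X\cdot\nabla w|\ls\mathsf sB_\cC$. By \eqref{vC} and \eqref{cl}, this derivative is bounded by the first term on the right of the claim. Next,
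\[
E(\sigma+w)-E(\sigma)=\int E'(\sigma)w+\tfrac12\|w\|^2-\int\mathcal N(\sigma,w),\qquad|\mathcal N|+|\sigma\pa_\sigma\mathcal N|\ls\sigma^{p-1}w^2.
\]
Since $|\nabla X|\ls1$ and $|\cD\sigma|\ls\sigma$, the derivative of this difference is
\[
O\big(\|w\|^2+\|E'(\sigma)\|_*^2+\|\cD E'(\sigma)\|_*^2\big).
\]
Now $E'(\sigma)=\sum E'(V_i)-(\sigma^p-\sum V_i^p)$. The last bracket and its $\cD$-derivative are $O(\sum B_i^p\min\{1,B_i'/B_i\})$. By Proposition \ref{one}(b), \eqref{w} and \eqref{qn}, the derivative of the difference is $O(\Gamma^2)+o(f)$. Lemma \ref{int} finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s4}
\subsection{Choice of a direction}
``Definable'' refers to the o-minimal structure $\R_{\mathrm{an},\exp}$, which contains the logarithm and all restricted analytic functions. We use definable choice and the $C^1$ monotonicity theorem \cite{DM}.

\begin{lemma}\label{omin}
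Let $F>0$, $\phi_j$, $\la_j$ be finitely many definable $C^1$ functions on a definable open set. Let $x_n$ be points at which $F\to0$, $|\phi_j|\le C$ and $|\la_j|\le C|\log F|$. Then for large $n$ there are vectors at $x_n$ along which $\dot F=F$, $\dot\phi_j\to0$ and $|\dot\la_j|\le C+1$.
\end{lemma}

\begin{proof}
Fix $\varepsilon>0$. Consider the definable set of points where the two bounds hold but no vector gives $\dot F=F$, $|\dot\phi_j|\le\varepsilon$ and $|\dot\la_j|\le C+1$. It suffices to show that $F$ is bounded away from zero on it. If not, it contains a definable $C^1$ curve $x(t)$, $0<t<t_0$, with $F(x(t))=t$. For a definable function $\la(t)$, the limit of $t\la'(t)$ as $t\to0$ exists in $[-\infty,\infty]$. By l'H\^opital's rule it equals $\lim\la(t)/\log t$. So the vector $tx'(t)$ has the excluded properties for small $t$, a contradiction.
\end{proof}

\subsection{Control of the reduced energy}
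\begin{prop}\label{key}
If $(M,g)$ is real-analytic, then $f\ls\Gamma^{2\theta}$.
\end{prop}

\begin{proof}
Suppose instead that $\Gamma=o(f\tau)$, where $\tau=f^{\frac1{2\theta}-1}\to0$.

\textbf{Step 1: a dominant cluster.} Proposition \ref{dil} and downward induction on $j$ give $f\ls\Gamma+\max_jQ_j$. So $Q_{i_*}\simeq f$ for some $i_*$. Join two indices $i,j$ by an edge if $\lim q_{ij}/(f\tau)\in(0,\infty]$. Let $\cC$ be the connected component of $i_*$, and $k=\max\cC\ge1$. Then
\begin{equation}\label{out}
\Gamma+\sum_{i\in\cC,\,j\notin\cC}q_{ij}=o(f\tau).
\end{equation}
Either $k=i_*$, or $k$ has a neighbor $i<k$. In both cases $f_k\gs f\tau$. With $A=A_k\ls1$, Proposition \ref{dil} gives
\begin{equation}\label{bad}
f\tau+Q_k\ls f_k\ls A^2\de_k^{2K}.
\end{equation}

\textbf{Step 2: $\de_k=o(\tau)$.} We have $\de_{i_*}^4\gs f$ and $q_{ij}\le(\de_j/\de_i)^\beta$. Following the edges gives $|\log\de_i|\ls|\log f|$ on $\cC$.

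Use analytic charts and frames, and regard $(a_i)_{i\in\cC\setminus\{0\}}$ as the variable. The functions $\tilde Q_i=P(\bH_{a_i})+c_N\ell(\xi_i)\de_i^{N-2}\log\de_i$ are definable. If $\xi_i$ and $\xi_j$ have the same limit, then $D_{ij}$ is definable, and we put $\tilde q_{ij}=q_{ij}$. For all other pairs $D_{ij}\simeq1$, and we put $\tilde q_{ij}=(\de_i\de_j)^\beta$. By Propositions \ref{one}(c) and \ref{low},
\[
F:=\sum_{i\in\cC\setminus\{0\}}\big(\tilde Q_i^2+\de_i^{2N-4}\big)^{1/2}+\sum_{i<j\text{ in }\cC}\tilde q_{ij}\simeq f.
\]
Apply Lemma \ref{omin}. For the $\phi$'s take
\[
\xi_i,\qquad\tilde Q_i/F,\qquad\de_i^{N-2}/F,\qquad\tilde q_{ij}/F,\qquad(\xi_i-\xi_j)/D_{ij},
\]
and for the $\la$'s take $\log\de_i$ and $\log D_{ij}$. Functions containing $D_{ij}$ are used only for pairs with the same limit. The resulting velocity is admissible, and each of $\tilde Q_i$, $\de_i^{N-2}$, $\tilde q_{ij}$ equals its own derivative up to $o(f)$. As $\dot\xi_i\to0$, the factors $\mathfrak m(\xi_i)$ and $q_{ij}/\tilde q_{ij}$ have derivative $o(1)$. Therefore
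\[
\dot Q_i=Q_i+o(f),\qquad\dot q_{ij}=q_{ij}+o(f).
\]
Proposition \ref{clu} and \eqref{out} now give $f\ls\de_k^{-1}o(f\tau)$, as claimed.

If $\nu=1$, then $f_k=f=\tau^{2K}$. If $\nu\ge2$ and $N\le65$, then $\theta=\frac{2K-1}{4K}$ and $f\tau=\tau^{2K}$. In both cases $\de_k=o(\tau)$ contradicts \eqref{bad}.

\textbf{Step 3: the case $\nu\ge2$ and $N\ge66$.} We show that $\bH_a$ is almost homogeneous on the cluster, and then dilate the whole cluster. Here $K=4$. Put $\de_*=f^{1/8}$, $\epsilon=\frac9{N-3}\le\frac17$ and $T=\de_*^{-\epsilon}$. Then $\tau=\de_*/T$ and $f\tau=T^{2-N}$. Define $\bar\de\gs\de_*$ by $A^2\bar\de^8=f$. By \eqref{bad} and Step 2, $A^2\gs f\tau^{-7}=\de_*T^7$, and so
\begin{equation}\label{sizes}
T^3\bar\de/A=T^3\de_*A^{-5/4}\to0,\qquad T\de_k=o(\bar\de),\qquad\bar\de/\de_k\ls\tau^{-1/8}.
\end{equation}
In particular $|H_4(\xi_k)|\simeq A$.

We claim that $0\notin\cC$, and that $\de_i\ls\bar\de$ and $|\xi_i-\xi_k|\ls T\bar\de$ on $\cC$. The two bounds hold for $k$. Suppose they hold for $i$, and let $j$ be a neighbor. Then $D_{ij}^2\ls T^2\de_i\de_j$, so $D_{ij}\ls T^2\bar\de=o(A)$. Hence $j\ne0$ and $|H_4(\xi_j)|\simeq A$. Proposition \ref{low} gives $A^2\de_j^8\ls f$. So $\de_j\ls\bar\de$ and $D_{ij}\ls T\bar\de$, which proves the claim.

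By the second estimate of Corollary \ref{dQ} and \eqref{bad}, $Q(\de_k,\xi)\ls A^2\de_k^8$ for $|\xi-\xi_k|\le\de_k$. So $|H_j(\xi)|\ls A\de_k^{4-j}$ on this ball. Taylor's formula and the equivalence of norms on polynomials give
\[
|\pa^\alpha H_j(\xi_k)|\ls A\de_k^{4-j-|\alpha|}\qquad(j+|\alpha|\le4).
\]
Take the admissible velocity $\dot\de_i=\de_i$, $\dot\xi_i=\xi_i-\xi_k$, and expand $\bH_{a_i}$ in powers of $(\de_i,\xi_i-\xi_k)$. The terms of degree less than $4$ are $O(AT\de_k\bar\de^3)$, and the remainder of degree greater than $4$ is $O(T^3\bar\de^5)$. Their derivatives obey the same bounds. By \eqref{sizes}, both bounds are $o(A\bar\de^4)=o(\sqrt f)$. Thus $\dot\bH_{a_i}=4\bH_{a_i}+o(\sqrt f)$.

Since $\bH_{a_i}=O(\sqrt f)$ and $\de_i^{N-2}|\log\de_i|\ls\bar\de^{10}=o(f)$, Proposition \ref{one}(c) gives $\dot Q_i=8Q_i+o(f)$. Also $\dot q_{ij}=o(q_{ij})$, by scale invariance. Proposition \ref{clu}, with $\mathsf s\ls T\tau^{-1/8}$, yields
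\[
f\ls T\tau^{7/8}f=\de_*\tau^{-1/8}f\le\de_*^{6/7}f,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If the theorem were false, it would fail with $C\to\infty$ along a sequence with $\varepsilon_0\to0$. For this sequence, \eqref{tu} and Propositions \ref{split}, \ref{one}(a), \ref{low} and \ref{key} give
\[
\Big\|u-V_0-\sum_{i\ge1}\cV_{a_i}\Big\|\ls\Gamma+\sqrt f\ls\Gamma^\theta,\qquad\Gamma(V_0)\ls\Gamma+f\ls\Gamma^{2\theta}.
\]
If $u_0$ is zero or non-degenerate, then $V_0=u_0$. In general \eqref{Loj} gives $u_0'\in\cS$ with $\|V_0-u_0'\|\ls\Gamma^{2\gamma\theta}$. This is a contradiction.
\end{proof}

\begin{rmk}\label{cpt}
Since $f>0$, Proposition \ref{key} excludes bubbling with $\Gamma=0$. So for analytic metrics, bounded subsets of $\cS$ are precompact in $H^1(M)$, hence in $C^2(M)$.
\end{rmk}

\section{Optimality of the results}\label{s5}
\subsection{Preliminary computations}
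Let $\sigma=u_0+\sum_{i\ge1}V_i$, with weakly interacting parameters, and let $q=\sum_{i<j}q_{ij}$.

\begin{lemma}\label{ex}
There is $u>0$ with $\|u-\sigma\|\to0$ and
\[
\Gamma(u)\ls\sum_{i\ge1}\big(\de_i|\nabla_{a_i}E(\sigma)|+\cR_i^2\big)+q_0+q^{\frac{N+2}N}.
\]
\end{lemma}

\begin{proof}
Put $\cR=\sum\cR_i+q^{(N+2)/(2N)}$, so that $\Gamma(\sigma)\ls\cR$. Apply \eqref{tu} to $\sigma$. This gives $u=\sigma+w$ with $\|w\|\ls\cR$ and $E'(u)=\sum c_{il}\cK_i^l$, and $u>0$ by Proposition \ref{split}.

Let $Y$ run through the components of $\de_i\nabla_{a_i}V_i$ and the $\cK_0^l$. The matrix $(\int\cK_i^lY)$ has an invertible limit. Also $|Y|\ls\sigma$, and $\|E''(\sigma)Y\|_*\ls\cR$ by Proposition \ref{one}(b) and \eqref{qn}. Since $|(\sigma+w)^p-\sigma^p-p\sigma^{p-1}w|\ls\sigma^{p-2}w^2$, we get $|c|\ls\max_Y|\int E'(\sigma)Y|+\cR^2$. Finally, $\int E'(\sigma)\cK_0^l=O(q_0)$.
\end{proof}

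\begin{lemma}\label{far}
Let $g$ be analytic. Suppose that $\xi_1\to\xi_*$, that $\psi_K\ne0$ at $\xi_*$, that $\|u-\sigma\|\to0$, and that $q+\Gamma(u)=o(\de_1^K)$. Then $\|u-\sigma'\|\gs\de_1^K$ for all $\sigma'=u_0'+\sum_{i=1}^\nu\cV_{a_i'}$ with $u_0'\in\cS$.
\end{lemma}

\begin{proof}
We may assume $\|u-\sigma'\|\to0$. All terms of $\sigma'$ are nonnegative, so they are bounded in $L^{p+1}$. By Remark \ref{cpt}, $u_0'$ converges in $C^2$. Rescaling at each $a_i$ shows that, after relabeling, $\de_i'\simeq\de_i$ and $d_g(\xi_i',\xi_i)\ls\de_i$. Hence $u_0'\to u_0$, and $u_0'=0$ if $u_0=0$.

Test $E'(\sigma')$ with functions supported in the annulus $1\le|y|\le2$ of the bubble $a_1'$. The other terms of $\sigma'$ contribute $O(q)$. With $\Psi=\sum_{k\le K}(\de_1')^k\psi_k$, formula \eqref{err} reads there
\[
E'(\cV_{a_1'})=-U^p\Big[(p-1)\Psi+\frac2N\,\frac{1+|y|^2}{|y|}\,\pa_r\Psi\Big]+O\big(|\Psi|^2+\de_1^{K+1}\big),
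\]
where $|\Psi|\gs\de_1^K$ is the norm of the coefficients. The bracket is an injective linear function of $\Psi$, as its top-degree part shows. So $\Gamma(\sigma')\gs\de_1^K$. The claim follows because $\Gamma$ is Lipschitz on bounded sets.
\end{proof}

Write $x=(x',x'')\in\R^m\times\R^{N-m}$. Fix a nonzero algebraic Weyl tensor $W$ and a nonzero trace-free symmetric matrix $\mathsf A$ on $\R^m$. With $\Pi=|x'|^2I_m-x'\otimes x'$, let
\[
\mathsf H_{ik}=W_{ijkl}x'_jx'_l,\qquad\mathsf B=\Pi\mathsf A\Pi+\frac{x'\cdot\mathsf Ax'}{m-1}\Pi.
\]
Both are trace-free, even in $x'$, and annihilate $x'$. The entries of $\mathsf H$ are harmonic, $\dv(|x'|^j\mathsf H)=0$, and
\[
\pa\pa(|x'|^j\mathsf B)=\tfrac{m(m+1)(m-2)}{m-1}|x'|^j\,x'\cdot\mathsf Ax'.
\]
Given a combination $h$ of such tensors whose coefficients are polynomials in $|x'|^2$ and $x''$, put
\begin{equation}\label{met}
g=(1+|x|^{2k_0})^{-2/k_0}\exp\Big(\frac{\mu h}{1+|x|^{2k_0}}\Big).
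\end{equation}
For a large integer $k_0$, the inversion $x\mapsto x/|x|^2$ shows that $g$ extends analytically to $\mathbb S^N$. For small $\mu>0$ its Yamabe invariant is positive. The map $x'\mapsto-x'$ is an isometry.

At a point $\xi$ with $\xi'=0$, the translated coordinates are conformal normal coordinates of $\exp(\mu h)$. So $\bH_a$ consists of the Taylor terms of $\mu h(\xi+\de\,\cdot)$, up to an error which is $O(|\xi|^{k_0})$ in $C^1$. Below, $\de$ is comparable to a fixed power of $|\xi|$, and we take $k_0$ so large that this error is $O(\de^N)$.

In both examples, the expansion of $h$ at the origin starts in degree $K$, with a term of nonzero double divergence. Then $g$ is not conformally flat. Also $\psi_K\ne0$ at the origin, since there $\Delta(r^{2-N}\psi_K)=\kappa_Nr^{2-N}\pa\pa H_K$.

For $\mathsf a\in\R^{K/2}$ let $h_{\mathsf a}=\sum_i\mathsf a_i|x'|^{2i-2}\mathsf H$ and $F(t)=\cF(h_{\mathsf a}(t\,\cdot))$. On spheres in $\R^m$, the mean of $\pa(|x'|^{2i-2}\mathsf H)\cdot\pa(|x'|^{2j-2}\mathsf H)$ is a fixed positive multiple of $(2ij+m)|x'|^{2i+2j-2}$. Integrating against $U^2$, we find that $F'(1)$ is a positive multiple of $\sum\mathsf M^{(m)}_{ij}\mathsf a_i\mathsf a_j$, where
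\begin{equation}\label{M}
\mathsf M^{(m)}_{ij}=(i+j)(2ij+m)\prod_{l=1}^{i+j-2}\frac{m+2l}{N-6-2l}.
\end{equation}
By Lemma \ref{indef}, in both examples we can fix $\mathsf a$ with $F'(1)<0$. As $F$ is a polynomial which is positive for $t>0$, it has a strict local minimum at some $t_0>1$.

\subsection{Proof of Theorem \ref{opt}(1)}
Take $m=N-1$, $x''=s$ and $\la=s^n$ with $n$ large. With a small $\varepsilon>0$, let
\[
h=\sum_{i=1}^{K/2}\mathsf a_i\la^{K-2i}|x'|^{2i-2}\mathsf H+\varepsilon|x'|^{K-4}\mathsf B.
\]
For $\xi=(0,s)$ and $\de=t\la$, with $s\downarrow0$ and $t$ near $t_0$, Proposition \ref{one}(c) gives
\[
Q=\mu^2\la^{2K}G(t,s)+O(\la^{N-3}),\qquad G(t,0)=F(t)+O(\varepsilon).
\]
Here $G$ is a polynomial, and the expansion may be differentiated by $\pa_t$ and $s\pa_s$. So for each small $s$ there is $t$ near $t_0$ with $\pa_\de Q=0$. At this point $\nabla_{\xi'}Q=0$ by symmetry, and $|\pa_sQ|\ls\la^{2K}/s$.

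Take this point as $a_1$. Place the other $\nu-1$ bubbles at fixed distinct points away from the origin, with scale $\la^N$. Then $q\ls\la^{2K+1}$: if $u_0>0$, this is because $\beta\ge2K+1$ for $N\ge30$. By \eqref{cl}, the interactions change each $\de_i\nabla_{a_i}E$ by $O(q)$. Also $\cR_1^2\ls\la^{2K+4}$. Lemmas \ref{ex} and \ref{far} give
\[
\Gamma(u)\ls\la^{2K+1-1/n},\qquad\inf_{\sigma'}\|u-\sigma'\|\gs\la^K.
\]
It remains to choose $n$ with $\theta'(2K+1-1/n)>K$.\qed

\subsection{Proof of Theorem \ref{opt}(2)}
Now the force on the first bubble is balanced by the attraction of a much smaller one. Take $K=4$, $m=N-2$, $x''=(\zeta,s)$ and $\la=s^n$, where $n$ is a large multiple of $N(N-2)$. Put
\[
\la_1=\la,\qquad\la_2=\la^{1+6/N},\qquad\la_0=\la^{1-\epsilon},\qquad\epsilon=\frac{6N-3}{N(N-2)}\in\Big(\frac6N,\frac7N\Big).
\]
These are integer powers of $s$. As $N\ge58$,
\begin{equation}\label{q*}
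\la_1^2/\la_2\ll\la_0,\qquad\la^8\la_0/s\ll q_*:=(\la_1\la_2/\la_0^2)^\beta=\la^{9-9/N}\ll\la_2^8.
\end{equation}
Let $\mathsf H'\ne0$ come from a second Weyl tensor and be orthogonal to $\mathsf H$ and $\mathsf B$ in $L^2(\mathbb S^{m-1})$. Use \eqref{met} with the polynomial
\[
h=\mathsf a_1\Big(\la_2^2+\frac{\la_1^2\zeta^2}{\la_0^2}\Big)\mathsf H+\mathsf a_2|x'|^2\mathsf H+\varepsilon\mathsf B+\varepsilon\frac{\la_2}{\la_0}\zeta(\zeta-\la_0)\mathsf H'.
\]
Consider two bubbles with centers $(0,\zeta_i,s_i)$, where
\[
\de_i=t_i\la_i,\qquad\zeta_1=\la_0+(\la_1^2/\la_2)\hat\zeta_1,\qquad\zeta_2=\la_2\hat\zeta_2,
\]
and the $\la$'s for the $i$th bubble are evaluated at $s_i$. As $s_i\to0$, the tensor $\la_i^{-4}h(\xi_i+\de_iy)$ tends to
\[
(h_{\mathsf a}+\varepsilon\mathsf B+\varepsilon\hat\zeta_1\mathsf H')(t_1y)\quad(i=1),\qquad\big(h_{\mathsf a}+\varepsilon\mathsf B-\varepsilon(\hat\zeta_2+\zeta)\mathsf H'\big)(t_2y)\quad(i=2).
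\]
As before $Q_i=\mu^2\la_i^8G_i(t_i,\hat\zeta_i,s_i)+O(\la_i^{N-3})$ with polynomials $G_i$. By orthogonality and parity,
\[
G_i(t,\hat\zeta,0)=F_i(t)+c\,\varepsilon^2t^4\hat\zeta^2,\qquad c>0,\quad F_i=F+O(\varepsilon).
\]
Fix a small closed rectangle $\mathcal O$ centered at $(t_0,0)$. Then fix $\varepsilon$ so small that both functions attain their minimum over $\mathcal O$ only in the interior.

Fix $s_2=s$ small, and minimize $\mathcal W=\frac2NS^N-E(V_1+V_2)=Q_1+Q_2+\cJ$ over $(t_i,\hat\zeta_i)\in\mathcal O$ and $s\le s_1\le2s$. By Lemma \ref{int},
\[
\cJ\simeq q_*\big(1+(s_1-s)/\la_0\big)^{2-N}.
\]
As $q_*\ll\la_2^8$, the minimizer has both $(t_i,\hat\zeta_i)$ in the interior of $\mathcal O$, and $s_1<2s$. Also $s_1>s$. Indeed, changing $s_1$ from $s$ to $s+C\la_0$, with $C$ large, lowers $\cJ$ by at least $cq_*$ and raises $Q_1$ by $O(\la^8\la_0/s)=o(q_*)$.

By minimality and symmetry, all partial derivatives of $\mathcal W$ in the variables $(\de_i,\xi_i)$ vanish, except $\pa_{s_2}\mathcal W$. The velocity $\dot s_i=s_i$, with $t_i$ and $\hat\zeta_i$ fixed, is admissible. So Lemma \ref{int} gives $s|\pa_{s_2}\mathcal W|=|\dot{\mathcal W}|\ls\la^8$.

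Add $u_0$ and $\nu-2$ further bubbles as before. This changes each $\de_i\nabla_{a_i}E$ by $O(\la^\beta)$. Lemmas \ref{ex} and \ref{far} give
\[
\Gamma(u)\ls\la_2\la^8/s+\la^{12}+q_*^{\frac{N+2}N}\ls\la^{9+6/N-1/n},\qquad\inf_{\sigma'}\|u-\sigma'\|\gs\la^4.
\]
It remains to choose $n$ with $\theta'(9+6/N-1/n)>4$.\qed

\section{Proof of Corollary \ref{cor}}\label{s6}
By Remark \ref{cpt}, the solutions satisfying the given energy bound form a compact set. A finite cover shows that \eqref{Loj} holds at all of them with one exponent $\gamma$, which is $1$ in the non-degenerate case. Put $\vartheta=\theta(N,\nu_0)\min\{1,2\gamma\}\le\gamma$.

Suppose that the estimate fails with $C\to\infty$ along a sequence. Its left side is bounded, so $\Gamma\to0$. By Struwe's theorem, a subsequence either converges to a solution or satisfies Assumption \ref{A} with $\nu\le\nu_0$ and $\varepsilon_0\to0$. The first case contradicts \eqref{Loj}, and the second contradicts Theorem \ref{main}.\qed

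\appendix
\section{Technical computations}\label{app}
The following truncated positivity statement underlies the observation of \cite{Ma} mentioned in the introduction. We verify it with the decomposition of \cite[Appendix A]{KMS}.

\begin{lemma}\label{pos}
The form $H\mapsto\frac d{dt}\big|_{t=1}\cF(H(t\,\cdot))$ is positive definite on $\bigoplus_{k<K}\mathcal H_k$.
\end{lemma}

\begin{proof}
An element of $\mathcal H_k$ is $r^k$ times a trace-free symmetric tensor on $\mathbb S^{N-1}$. Decompose the latter into the standard tensor harmonics $Y$ of order $s\ge2$. These are transverse-traceless (TT), symmetrized derivatives of divergence-free fields (vector type), or trace-free Hessians of spherical harmonics $\varphi$ (scalar type). With $\la=s(s+N-2)$ and $\|Y\|_{L^2}=1$, they satisfy
\[
\renewcommand\arraystretch{1.3}
\begin{array}{c|ccc}
&\text{degrees }k&\|\nabla Y\|_{L^2}^2&\|\dv Y\|_{L^2}^2\\\hline
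\text{TT}&s,s+2,\dots&\la-2&0\\
\text{vector}&s+1,s+3,\dots&\la-N-1&\frac12(\la-N+1)\\
\text{scalar}&s+2,s+4,\dots&\la-2N+2&\frac{N-2}{N-1}(\la-N+1)
\end{array}
\]
The double divergence vanishes for the first two types. For the third it is a multiple of $\varphi$, with squared norm $\la\|\dv Y\|_{L^2}^2$. Also $\pa(r^kY)\cdot\pa(r^lY)=r^{k+l-2}((kl+2)|Y|^2+|\nabla Y|^2)$.

Hence $\cF$ splits into blocks $\frac{\kappa_N}8(F_{kl})$, one for each $Y$. For the three types, $F_{kl}$ equals
\[
(kl+\la)J_{k+l},\qquad klJ_{k+l},\qquad\Big(kl-\frac{N-3}{N-1}\la\Big)J_{k+l}+\Big(\frac{N-2}{N-1}\Big)^2\la(\la-N+1)T_{kl}.
\]
Here, with $\|\varphi\|_{L^2}=1$,
\[
J_j=\int_0^\infty U^2r^{j+N-3}dr,\qquad\frac{J_{j+2}}{J_j}=\frac{N+j-2}{N-j-4},\qquad T_{kl}=\int_{\R^N}Ur^{k-2}\varphi\ \LL^{-1}(Ur^{l-2}\varphi).
\]
We must show that each matrix $((k+l)F_{kl})_{k,l<K}$ is positive definite.

The diagonal entries are positive. To see this, apply Propositions \ref{one}(c) and \ref{low} at the origin to the metric \eqref{met} with $h$ replaced by a nonzero element of $\mathcal H_k$. This settles all blocks of size one, hence the case $K=4$.

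The TT block with $s=2$ is a positive multiple of $\mathsf M^{(N)}$ from \eqref{M}. Its leading minors of orders $2$ and $3$ have the signs of $-(N^2-54N+152)$ and $-(N^2-34N+144)$. These are positive for $N\le51$ and $N\le29$ respectively.

For the other TT blocks and the vector blocks, it suffices that $((k+l)J_{k+l})$ be positive definite on $\{3,5\}$ if $K=6$, and on $\{3,5,7\}$ and $\{4,6\}$ if $K=8$. The three determinants have the signs of $66-N$, $36-N$ and $102-N$.

There remain the scalar blocks with $s=2,3$ and $25\le N\le29$, in the degrees $k=s+2$ and $k+2$. The functions $\pi_j=r^s\varphi\,(1+r^2)^{j-N/2}$ and the numbers $m_{i+j}=\int\pi_i\pi_j$ satisfy
\[
\LL\pi_j=2(N-2j)(s+j-1)\pi_{j-1}-4j(N+1-j)\pi_{j-2},\qquad\frac{m_{j+1}}{m_j}=\frac{2(N-j-1)}{N-2s-2j-2}.
\]
Since $Ur^s\varphi=\alpha_N\pi_1$, $Ur^{s+2}\varphi=\alpha_N(\pi_2-\pi_1)$ and $J_{2s+2}=\alpha_N^2m_2$, all $T_{kl}/J_{2s+2}$ are explicit rational numbers. To three decimals, $F_{k,k+2}^2/(F_{kk}F_{k+2,k+2})$ equals
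\[
\begin{array}{c|ccccc}
N&25&26&27&28&29\\\hline
s=2&0.821&0.832&0.842&0.851&0.859\\
s=3&0.790&0.805&0.818&0.830&0.840
\end{array}
\]
Positivity only requires this ratio to be less than $k(k+2)/(k+1)^2$, which is at least $0.96$.
\end{proof}

\begin{lemma}\label{indef}
The matrix $(\mathsf M_{ij}^{(m)})_{i,j\le K/2}$ has a negative direction if $m=N-1$ and $N\ge26$, or if $m=N-2$ and $N\ge53$.
\end{lemma}

\begin{proof}
The leading minor of order $2$ has the sign of $8(m+8)(N-8)-9(m+4)(N-10)$. For $m=N-1$ this is $-(N^2-55N+178)$, which is negative for $N\ge52$. For $m=N-2$ it is $-(N^2-56N+204)$, which is negative for $N\ge53$.

Let $m=N-1$. By a diagonal congruence, normalize the first row to $(2,3,4,\dots)$. The leading minor of order $3$ is then
\[
-\frac{16(N-8)(2N-7)(24N^3-895N^2+5889N-9710)}{(N+3)^2(N+5)(N-10)(N-12)^2(N-14)},
\]
which is negative for $N\ge30$. For $N=26,27,28,29$, the normalized form of order $4$ takes at the vector $(-33,40,-16,2)$ the values $-8.1$, $-15.2$, $-20.9$, $-25.6$, to one decimal.
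\end{proof}

\end{document}
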